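\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.4in]{geometry}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{tm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\newtheorem{clm}{Claim}

\newcommand{\M}{\mathscr{M}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\SVC}{\mathrm{SVC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
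\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\elem}{\preccurlyeq}

\title{Which models are local mantles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$\kappa$-mantle} $\M_\kappa$ of a model of $\ZFC$ consists of the sets common to all of its grounds via forcings of size ${<\kappa}$.

We show that the models of $\ZF$ which occur as $\M_\kappa$, for some $\kappa$, are exactly those satisfying Blass' axiom $\SVC$ of small violations of choice. If $\kappa$ is inaccessible then $\M_\kappa$ also satisfies $\DC_{<\kappa}$. Conversely, a model of $\ZF$ is a $\kappa$-mantle whenever one can force $\ZFC+$``$\kappa$ is Mahlo'' over it without adding sequences of length ${<\kappa}$. For $\om$-Mahlo $\kappa$ these results give an exact characterization. We also show that $\M_\kappa$ need not model $\ZF$: Power Set can fail in $\M_{\aleph_{\om+2}}$.
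\end{abstract}

\section{Introduction}

We work in $\ZFC$ unless we say otherwise, and forcing means set forcing. A \emph{ground} is an inner model $U\models\ZFC$ of which $V$ is a generic extension. It is a \emph{${<\kappa}$-ground} if the forcing can be taken of size ${<\kappa}$. Intersecting all grounds gives the \emph{mantle} $\M$. Intersecting just the ${<\kappa}$-grounds, for an uncountable cardinal $\kappa$, gives the \emph{$\kappa$-mantle} $\M_\kappa$. We call the classes $\M_\kappa$ the \emph{local mantles}. They are definable because the grounds are uniformly definable \cite{laver,fhr}.

It is known exactly which models occur as the full mantle. Usuba \cite{ddg} proved that $\M\models\ZFC$, and Fuchs, Hamkins and Reitz \cite{fhr} proved that every model of $\ZFC$ is the mantle of another one. Our aim is to obtain the corresponding picture for local mantles.

Usuba \cite{ext} showed that $\M_\kappa\models\ZF$ if $\kappa$ is a strong limit, and that $\M_\kappa=\M$ if $\kappa$ is extendible. He asked whether $\M_\kappa$ always models $\ZFC$. Schindler proved that it does for measurable $\kappa$ (see \cite[\S3]{schl}). Schlutzenberg \cite{schl} obtained fragments of choice from smaller cardinals. If $\kappa$ is weakly compact then $\M_\kappa$ satisfies $\kappa$-$\DC$. If $\kappa$ is inaccessible then $\M_\kappa$ has choice functions for sequences of length ${<\kappa}$ of nonempty members of its $\her_{\kappa^+}$. In \cite{schlLx} he identified certain local mantles of $L[x]$ as strategy mice.

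Lietz \cite{lietz} answered Usuba's question negatively. Choice can fail in $\M_\kappa$ when $\kappa$ is Mahlo, when $\kappa=\om_1$, and when $\kappa$ is the successor of an uncountable regular cardinal. In the Mahlo case it can fail for a family of size $\kappa$. He proved that $\M_{\om_1}\models\ZF$, and left open whether $\ZF$ holds at successor cardinals in general.

It turns out that the relevant choice principles are the following two.

\begin{dfn}
Work in $\ZF$. A \emph{seed} is a set $S$ such that every nonempty set is a surjective image of $S\times\eta$ for some ordinal $\eta$. Blass' axiom $\SVC$ \cite{blass} says that there is a seed.

$\DC_{<\kappa}$ says that whenever $\gamma<\kappa$ and $F$ assigns a nonempty subset of $X$ to each element of ${}^{<\gamma}X$, there is $f:\gamma\to X$ with $f(\xi)\in F(f\rest\xi)$ for all $\xi<\gamma$.

We write $\Col(\kappa,S)$ for ${}^{<\kappa}S$, ordered by extension.
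\end{dfn}

\begin{tm*}[\ref{tm:svc}, \ref{tm:general}]
If $\M_\kappa\models\ZF$ then $\M_\kappa\models\SVC$. Moreover, $\M_\kappa$ is then a symmetric extension of a ground, and $V$ is a generic extension of $\M_\kappa$.

Conversely, every countable transitive model of $\ZF+\SVC$ is a local mantle of one of its generic extensions satisfying $\ZFC$.
\end{tm*}

So Cohen's first model, the Feferman--L\'evy model, and every model of $V=L(\mathbb R)$, including models of determinacy, are local mantles. Countable transitive models are used only as the customary way of describing forcing constructions. In particular, the theorems of $\ZF+\SVC$ are exactly the sentences which provably hold in every local mantle that models $\ZF$.

The cardinal $\kappa$ in the converse is singular. At an inaccessible, more is true. We use \emph{$0$-Mahlo} to mean inaccessible. A cardinal is \emph{$(n+1)$-Mahlo} if it is inaccessible and the $n$-Mahlo cardinals are stationary in it, and \emph{$\om$-Mahlo} if it is $n$-Mahlo for all $n<\om$.

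\begin{tm*}[\ref{tm:dc}]
If $\kappa$ is inaccessible then $\M_\kappa\models\DC_{<\kappa}$.
\end{tm*}

This strengthens Schlutzenberg's theorem for inaccessibles, and by Lietz' example the length cannot be increased. It follows that one can force $\ZFC+$``$\kappa$ is inaccessible'' over $\M_\kappa$ without adding ${<\kappa}$-sequences. The next result says that, given a Mahlo cardinal, there is no other restriction on the choice principles of $\M_\kappa$.

\begin{tm*}[\ref{tm:mahlo}]
Let $N$ be a countable transitive model of $\ZF$ and $1\leq n\leq\om$. Suppose that some generic extension of $N$ with no new ${<\kappa}$-sequences of elements of $N$ satisfies $\ZFC+$``$\kappa$ is $n$-Mahlo''. Then $N$ is the $\kappa$-mantle of a generic extension satisfying $\ZFC+$``$\kappa$ is $n$-Mahlo''.
\end{tm*}

In passing from $V$ to $\M_\kappa$ our argument loses one degree of Mahloness, so at degree $\om$ the two directions match.

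\begin{cor*}[\ref{cor:exact}]
A countable transitive $N\models\ZF$ is the $\kappa$-mantle of a model of $\ZFC+$``$\kappa$ is $\om$-Mahlo'' iff $N$ satisfies $\SVC+\DC_{<\kappa}+$``for some seed $S$, $\Col(\kappa,S)$ forces that $\kappa$ is $\om$-Mahlo''.
\end{cor*}

Finally, the hypothesis that $\M_\kappa\models\ZF$ in the first theorem is not automatic. This answers the question left open by Lietz, and needs no large cardinals.

\begin{tm*}[\ref{tm:zf}]
There is a generic extension of $L$ in which $\M_{\aleph_{\om+2}}$ does not satisfy Power Set.
\end{tm*}

We collect the background in \S\ref{sec:grounds}. The positive results are proved in \S\ref{sec:choice}, their converses in \S\ref{sec:realize}, and the failure of $\ZF$ in \S\ref{sec:zf}. Remark \ref{rem:strong} answers the question about strong cardinals raised in \cite{schl}.

\section{Grounds and coding}\label{sec:grounds}

Let $\langle W_r\rangle_{r\in V}$ be the uniformly definable enumeration of the grounds from \cite[\S2]{schl}. The following is due to Usuba \cite{ddg,ext}; the local form stated here is in \cite[\S\S1--2]{schl}.

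\begin{fact}\label{fact:ddg}
For every $\kappa$ there are only set many ${<\kappa}$-grounds, and some ground is contained in all of them.

Let $\kappa$ be inaccessible. Then the ${<\kappa}$-grounds are the $W_r$ with $r\in V_\kappa$, and for each $\delta<\kappa$, some ${<\kappa}$-ground is contained in $\bigcap_{r\in V_\delta}W_r$. Also $\M_\kappa\models\ZF$ and $V_\kappa\cap\M_\kappa\models\ZFC$.
\end{fact}

For an infinite ordinal $\gamma$, a \emph{${\leq\gamma}$-ground} is a ground $U$ via a forcing which $U$ can inject into $\gamma$. Let $\delta$ be regular and uncountable and $U\models\ZFC$ be an inner model. Following Hamkins \cite{hamkins}, $U$ has the \emph{$\delta$-cover property} if each subset of $U$ of size ${<\delta}$ is contained in an element of $U$ of size ${<\delta}$. It has the \emph{$\delta$-approximation property} if it contains every set $x\sub U$ such that $x\cap a\in U$ for all $a\in U$ of size ${<\delta}$.

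\begin{fact}\label{fact:small}
Let $U$ be a ${\leq\gamma}$-ground and $\delta>\gamma$ be regular. Then:
\begin{enumerate}
\item\label{it:approx} $U$ has the $\delta$-cover and $\delta$-approximation properties.
\item\label{it:unbdd} For each $f:\delta\to U$ there is an unbounded $Y\sub\delta$ with $f\rest Y\in U$.
\item\label{it:absorb} Each $\Col(\om,\gamma)$-extension of $V$ is a $\Col(\om,\gamma)$-extension of $U$.
\item\label{it:inter} If $U\sub U'\sub V$ and $U'$ is an inner model of $\ZFC$, then $U$ is a ${\leq\gamma}$-ground of $U'$, and $U'$ is a ${\leq\gamma}$-ground of $V$.
\end{enumerate}
If instead $U$ is a ground via a forcing whose square is ccc in $U$, then (\ref{it:approx}) holds for all regular $\delta>\om$ (see \cite{unger}).
\end{fact}

We need a one-sided form of the uniqueness theorem for grounds. The proof is the usual one, due to Laver and Hamkins.

\begin{lem}\label{lem:compare}
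Let $U_0,U_1$ be inner models of $\ZFC$ with the $\delta$-cover and $\delta$-approximation properties. If every bounded subset of $\delta^+$ in $U_0$ belongs to $U_1$, then $U_0\sub U_1$.
\end{lem}
\begin{proof}
Let $x\in U_0$ and $a\in U_1$ be sets of ordinals, with $|a|<\delta$. It suffices to see that $x\cap a\in U_1$. Build an increasing chain $\langle b_\xi\rangle_{\xi<\delta}$ of sets of ordinals of size ${<\delta}$, containing $a$ and lying alternately in $U_0$ and $U_1$. By approximation, its union $b$ lies in both models. The transitive collapse of $b$ sends $x\cap b$ to a bounded subset of $\delta^+$ in $U_0$. So $x\cap b\in U_1$, and hence $x\cap a\in U_1$.
\end{proof}

As in \cite{fhr}, we keep sets inside grounds by coding them into the continuum function. The following version does not require GCH.

\begin{dfn}
Let $\delta$ be an infinite ordinal, let $\langle\lambda_\zeta\rangle$ enumerate the strong limit cardinals above $\delta$, and let $\mu_\xi=\lambda_{\xi+1}^+$. Set
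\[\code(\delta)=\{\xi<\delta\mid 2^{\mu_\xi}=\mu_\xi^+\}.\]
For $z\sub\delta$, let $\CC(\delta,z)$ be the full support product, over $\xi<\delta$, of $\Add(\mu_\xi^+,1)$ for $\xi\in z$ and $\Add(\mu_\xi,(2^{\mu_\xi})^{++})$ for $\xi\notin z$.
\end{dfn}

\begin{lem}\label{lem:code}
$\CC(\delta,z)$ is ${\leq\delta}$-directed closed, with unions as lower bounds. It belongs to $V_\iota$ for every inaccessible $\iota>\delta$, and it forces $\code(\delta)=z$. Every ${\leq\delta}$-ground computes $\code(\delta)$ correctly.
\end{lem}
\begin{proof}
Fix $\xi<\delta$. The factors above $\xi$ add no $\lambda_{\xi+2}$-sequences. The $\xi$th factor has size ${<\lambda_{\xi+2}}$, adds no $\lambda_{\xi+1}$-sequences, and forces $2^{\mu_\xi}=\mu_\xi^+$ or its negation according to whether $\xi\in z$. The product of the factors below $\xi$ has size ${<\lambda_{\xi+1}}$. So $\lambda_{\xi+1}$ remains a strong limit, $\mu_\xi$ remains its successor, and the $\xi$th bit is as required. The cardinal $\lambda_0$ also remains a strong limit, and forcing creates no new strong limits, so the relevant part of the enumeration is unchanged. The other assertions are clear.
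\end{proof}

\begin{fact}\label{fact:svc}\leavevmode
\begin{enumerate}
\item (Blass \cite{blass}.) A model of $\ZF$ satisfies $\SVC$ iff some generic extension satisfies choice. Any generic extension in which a seed is wellorderable satisfies choice.
\item\label{it:sym} (Usuba \cite{sym}, building on Grigorieff \cite{grig}.) Let $V\models\ZFC$, let $W$ be a ground, and let $N\supseteq W$ be an inner model of $\ZF+\SVC$. Then $N$ is a symmetric extension of $W$, and $V$ is a generic extension of $N$.
\end{enumerate}
\end{fact}

We also use two standard facts about forcing over a model $N\models\ZF$. A subset of $N$ which lies in two mutually generic extensions lies in $N$. And if $N\models\DC_{<\kappa}$ and $\chi\leq\kappa$ is regular, then ${<\chi}$-closed forcing adds no ${<\chi}$-sequences of elements of $N$.

\section{Choice in local mantles}\label{sec:choice}

\begin{tm}\label{tm:svc}
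Suppose $\M_\kappa\models\ZF$. Then $\M_\kappa\models\SVC$. Moreover, $\M_\kappa$ is a symmetric extension of a ground, and $V$ is a generic extension of $\M_\kappa$.
\end{tm}
\begin{proof}
Write $N=\M_\kappa$. Fix a ground $W\sub N$, say $V=W[G]$ with $G\sub\PP\in W$. By Fact \ref{fact:svc}(\ref{it:sym}) it suffices to find a seed in $N$.

For a $\PP$-name $\tau\in W$ and an arbitrary set $H\sub\PP$, define $\tau_H$ by the usual recursion. Let $D$ be the class of pairs $(\tau,x)$ with $\tau\in W$ a $\PP$-name and $x\in N$. Put $(\tau,x)\sim(\sigma,y)$ iff for every infinite $\gamma<\kappa$,
\[\Col(\om,\gamma)\text{ forces ``for all }H\sub\PP,\ \tau_H=x\iff\sigma_H=y\text{''}.\]
This is an equivalence relation on $D$. The forced statement is downward absolute, so only large $\gamma<\kappa$ matter. By Fact \ref{fact:small}(\ref{it:absorb}) and homogeneity, every ${<\kappa}$-ground computes $\sim$ correctly. Hence the restriction of $\sim$ to any set $Z\sub D$ with $Z\in N$ belongs to $N$.

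The equivalence class of $(\tau,x)$ is determined by the set of triples $(\gamma,q,\dot H)$ such that $\gamma<\kappa$, $\dot H$ is a nice $\Col(\om,\gamma)$-name for a subset of $\PP$, and $q$ forces $\tau_{\dot H}=x$. So there are only set many classes. Choose a limit $\rho$ such that $S=D\cap V_\rho$ meets all of them. Then $S\in N$.

Let $X\in N$ be nonempty. Choose a set $A\in W$ of names with $X\sub\{\tau_G\mid\tau\in A\}$. For $s\in S$ and $\tau\in A$, let $F(s,\tau)$ be the unique $x\in X$ with $(\tau,x)\sim s$, if there is exactly one. The partial function $F$ belongs to $N$. It is onto $X$. Indeed, let $x=\tau_G\in X$ and take $s\in S$ with $s\sim(\tau,x)$. If also $s\sim(\tau,y)$, then considering $H=G$ gives $y=x$. Since $A$ is wellorderable in $W\sub N$, it follows that $S$ is a seed in $N$.
\end{proof}

Now let $\kappa$ be inaccessible. A \emph{closed tree} is a nonempty set $T$ of sequences of length ${<\kappa}$ which is closed under initial segments, has no maximal element, and contains every sequence of limit length ${<\kappa}$ whose proper initial segments are all in $T$.

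The first half of the next proof is a simplified form of Schlutzenberg's construction of uniform hulls \cite{schl}. The idea of taking a wellorder from a deeper ground comes from Schindler's argument for measurables. Here we use the wellorder inside a hull of size ${<\kappa}$, and let elementarity of that hull put the resulting sequences into $\M_\kappa$.

\begin{lem}\label{lem:branch}
Let $\kappa$ be inaccessible, let $\M_\kappa\models$``$T$ is a closed tree'', and let $\theta$ be large and regular. For club many $\delta<\kappa$ there are $M\elem\her_\theta$ with $M\cap\kappa=\delta$, and a sequence $b$ of length $\cof(\delta)$, such that $b\rest\eta\in T\cap M$ for all $\eta<\cof(\delta)$.
\end{lem}
\begin{proof}
Expand $\her_\theta$ by the predicate ``$r\in V_\kappa$ and $x\in W_r$''. Take a continuous increasing chain $\langle M_\alpha\rangle_{\alpha<\kappa}$ of elementary substructures of size ${<\kappa}$, with $\kappa,T\in M_0$ and $V_\alpha\cup\pow(M_\alpha)\sub M_{\alpha+1}$. Let $Z=T\cap\bigcup_{\alpha<\kappa}M_\alpha$.

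Fix $r\in V_\kappa$. For all large $\alpha<\kappa$, the $\kappa$-cover property and elementarity give $a_\alpha\in W_r\cap M_{\alpha+1}$ of size ${<\kappa}$ with $T\cap M_\alpha\sub a_\alpha\sub T$. Since $\kappa$ is contained in the union of the chain, $a_\alpha\sub Z$. By Fact \ref{fact:small}(\ref{it:unbdd}), an unbounded subsequence of $\langle a_\alpha\rangle$ lies in $W_r$, so $Z\in W_r$. Take a surjection $f:\kappa\to Z$ in $W_r$. For club many $\delta$ we have $T\cap M_\delta=f``\delta\in W_r$.

By diagonal intersection, there are club many limit ordinals $\delta<\kappa$ such that
\[M_\delta\cap V_\kappa=V_\delta,\quad\text{and}\quad T\cap M_\delta\in W_r\text{ for all }r\in V_\delta.\]
Fix such a $\delta$ and let $M=M_\delta$. Note that every subset of $M$ of size ${<\cof(\delta)}$ belongs to $M$. By Fact \ref{fact:ddg}, some ${<\kappa}$-ground $U$ is contained in $\bigcap_{r\in V_\delta}W_r$. As $T\in U$, there is a wellorder $<^*$ of $T$ in $U$.

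We define $t_\eta\in T\cap M$ of length $\eta$, for $\eta<\cof(\delta)$. Start with $t_0=\emptyset$. Let $t_{\eta+1}$ be the $<^*$-least one-step extension of $t_\eta$ in $T\cap M$; there is one, by elementarity. At a limit $\eta$ let $t_\eta=\bigcup_{\xi<\eta}t_\xi$. Then $t_\eta\in M$ by the closure of $M$. The recursion up to $\eta$ uses only $T\cap M$ and $<^*$, so $t_\eta\in W_r$ for all $r\in V_\delta=M\cap V_\kappa$. By elementarity, $t_\eta\in W_r$ for all $r\in V_\kappa$. Thus $t_\eta\in\M_\kappa$, and as $T$ is closed there, $t_\eta\in T$.

Finally let $b=\bigcup_\eta t_\eta$.
\end{proof}

\begin{tm}\label{tm:dc}
Let $\kappa$ be inaccessible and $N=\M_\kappa$. Let $S$ be a seed in $N$ and $\QQ=\Col(\kappa,S)^N$. Then:
\begin{enumerate}
\item\label{it:dc} $N\models\DC_{<\kappa}$.
\item\label{it:force} Over $N$, $\QQ$ adds no ${<\kappa}$-sequences of elements of $N$, and forces $\ZFC+$``$\kappa$ is inaccessible''.
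\item\label{it:mahlo} If $n<\om$ and $\kappa$ is $(n+2)$-Mahlo in $V$, then over $N$, $\QQ$ forces that $\kappa$ is $(n+1)$-Mahlo.
\end{enumerate}
\end{tm}
\begin{proof}
Part \ref{it:dc}: Let $\gamma,X,F$ be an instance of $\DC_{<\kappa}$ in $N$. Working in $N$, let $T$ consist of the $t\in{}^{<\kappa}X$ such that $t(\xi)\in F(t\rest\xi)$ for all $\xi\in\gamma\cap\dom(t)$. This is a closed tree. Apply Lemma \ref{lem:branch} at some $\delta$ with $\cof(\delta)>\gamma$. Then $b\rest\gamma\in T\sub N$ is as required.

Part \ref{it:force}: $\QQ$ is ${<\kappa}$-closed in $N$ and makes $S$ wellorderable. So this follows from part \ref{it:dc} and the fact that $V_\kappa^N\models\ZFC$.

Part \ref{it:mahlo}: Suppose $p\in\QQ$ forces that $\dot C$ is club in $\kappa$. In $N$, let $T$ be the set of sequences $\langle(p_\xi,\alpha_\xi)\rangle_{\xi<\eta}$, where $\eta<\kappa$, such that the $p_\xi$ are descending below $p$, the $\alpha_\xi$ are strictly increasing and continuous, and $p_\xi\Vdash\alpha_\xi\in\dot C$. This is a closed tree in $N$. Apply Lemma \ref{lem:branch} at some $\delta$ which is $(n+1)$-Mahlo in $V$. Then $b$ has length $\delta$, and its ordinals $\alpha_\xi$ lie in $M\cap\kappa=\delta$. So they form a club in $\delta$, and some $\alpha_\xi$ is $n$-Mahlo in $V$. It is then $n$-Mahlo in $V_\kappa^N$, which $\QQ$ does not change. The condition $p_\xi\leq p$ forces it into $\dot C$.
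\end{proof}

\begin{rem}\label{rem:strong}
Schlutzenberg \cite[\S3]{schl} proved that $V_{\kappa+1}\cap\M_\kappa=V_{\kappa+1}\cap\M$ when $\kappa$ is $\Sigma_2$-strong, and asked whether it suffices that $\kappa$ be strong. A reflection argument as in \cite{agh} shows that even supercompactness does not suffice.

Start with a supercompact $\kappa$, add a Cohen real $c\sub\om$, and then make $\kappa$ Laver indestructible \cite{laverind}. In the resulting model $V$ we have $c\notin\M$. Forcing with $\CC(\kappa,c)$ preserves both $V_\kappa$ and the supercompactness of $\kappa$. So for each $\alpha<\kappa$, the $\Sigma_2$ statement ``$\code(\delta)=c$ for some $\delta>\alpha$'' reflects from that extension to $V_\kappa$. By Lemma \ref{lem:code}, $c\in\M_\kappa$.
\end{rem}

\section{Realizing models as local mantles}\label{sec:realize}

Both constructions in this section produce a descending sequence of small grounds, each of which wellorders a given seed of $N$. We arrange that their intersection is $N$, and use coding to ensure that every small ground contains $N$.

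\begin{tm}\label{tm:mahlo}
Let $N$ be a countable transitive model of $\ZF$ and $1\leq n\leq\om$. Suppose $N$ has a generic extension $N^*\models\ZFC+$``$\kappa$ is $n$-Mahlo'' with ${}^{<\kappa}N\cap N^*\sub N$. Then $N$ has a generic extension $V\models\ZFC+$``$\kappa$ is $n$-Mahlo'' such that $\M_\kappa^V=N$.
\end{tm}

The forcing is a variant of forcing with chains of models as side conditions (compare \cite{neeman}), and the proof of Claim \ref{clm:meet} is Mitchell's argument \cite{mitchell} that strongly generic conditions yield approximation.

\begin{proof}\setcounter{clm}{0}
The hypothesis gives $N\models\SVC+\DC_{<\kappa}$ and $V_\kappa^N=V_\kappa^{N^*}$. Cardinal notions below $\kappa$, and the posets $\CC(\delta,z)$, are computed in this model of $\ZFC$. For $\delta<\kappa$ let $\delta^*$ be the least inaccessible above $\delta$. Work in $N$ and fix a seed $S$.

A \emph{node} is a triple $m=(\delta_m,e_m,z_m)$ where $\delta_m<\kappa$ is inaccessible, $e_m:\delta_m\to S$ and $z_m\sub\delta_m$. Write $\CC_m=\CC(\delta_m,z_m)$. Order the nodes by
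\[m\lhd m'\iff\delta_m<\delta_{m'}\text{ and }\rg(e_m)\sub\rg(e_{m'}).\]
The conditions of $\PP=\PP(\kappa,S)$ are the functions $p$ such that:
\begin{enumerate}
\item $\dom(p)$ is a $\lhd$-chain of nodes,
\item for each inaccessible $\iota\leq\kappa$, the set $\{\delta_m\mid m\in\dom(p)\}\cap\iota$ is bounded in $\iota$,
\item $p(m)\in\CC_m$ for each $m\in\dom(p)$.
\end{enumerate}
We put $q\leq p$ iff $\dom(p)\sub\dom(q)$ and $q(m)\leq p(m)$ for all $m\in\dom(p)$.

Let $p_m$ be the condition with domain $\{m\}$ and trivial value. Let $\PP_{<m}$ consist of the conditions all of whose nodes are $\lhd\,m$, and $\PP_{>m}$ of those all of whose nodes are $\rhd\,m$. Below $p_m$, the poset $\PP$ is isomorphic to
\[\PP_{<m}\times\CC_m\times\PP_{>m}.\]
Using $e_m$, one can identify $\PP_{<m}$ with a subset of $V_{\delta_m}$. So it has size ${\leq\delta_m}$, and $\PP_{<m}\times\CC_m$ has size ${<\delta_m^*}$. The poset $\PP_{>m}$ is ${<\delta_m^*}$-closed, by taking unions, because all its nodes $m'$ have $\delta_{m'}\geq\delta_m^*$.

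Let $G$ be $(N,\PP)$-generic, $V=N[G]$, and $\Gamma=\bigcup_{p\in G}\dom(p)$. The ranges of the $e_m$ occurring in a condition have wellorderable union of size ${<\kappa}$, so we can always add a new top node. Hence by density:
\begin{itemize}
\item[$(*)$] For all $s\in S$, all $\gamma<\kappa$ and all bounded $z\sub\kappa$ in $N$, there is $m\in\Gamma$ with $s\in\rg(e_m)$, $\delta_m>\gamma$ and $z_m=z$.
\end{itemize}
For $m\in\Gamma$, factor $G$ as $G_{<m}\times G_m\times G_{>m}$, and let $U_m=N[G_{>m}]$. Then $U_m$ has no new ${<\delta_m^*}$-sequences of elements of $N$.

\begin{clm}\label{clm:inacc}
$V\models\ZFC+$``$\kappa$ is inaccessible'', and each $U_m$ is a ${<\delta_m^*}$-ground of $V$.
\end{clm}
\begin{proof}
The functions $e_{m'}$, for $m'\in\Gamma$ above $m$, yield a wellorder of $S$ in $U_m$. So $U_m\models\ZFC$, and $V$ is an extension of $U_m$ by forcing of size ${<\delta_m^*}$. The cardinal $\delta_m^*$ is inaccessible in $U_m$, hence in $V$. So $\kappa$ is a strong limit in $V$. If $a\sub\kappa$ has size ${<\kappa}$ in $V$, take $m\in\Gamma$ with $\delta_m\geq|a|$. Then $a$ is covered by a subset of $\kappa$ in $U_m$ of size ${<\delta_m^*}$. This set lies in $N$, so it is bounded in $\kappa$.
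\end{proof}

So far we have used Mahloness only to know that $\kappa$ is an inaccessible limit of inaccessibles in $N^*$.

\begin{clm}\label{clm:hull}
Let $k<n$ and $y\in N$. In $N$ there are $\lambda>\kappa$, a set $M\elem V_\lambda$ containing $y$ and $\PP$, and a node $m$, such that $\delta_m=M\cap\kappa=|M|$ is a $k$-Mahlo limit of inaccessibles, and $\PP\cap M=\PP_{<m}$.
\end{clm}
\begin{proof}
Take $\lambda$ large of cofinality $\kappa$, so that $V_\lambda^N$ is closed under ${<\kappa}$-sequences in $N^*$. There, build a continuous chain $\langle M_\alpha\rangle_{\alpha<\kappa}$ of elementary substructures of $V_\lambda^N$ of size ${<\kappa}$, containing $y,\PP,S,\kappa$, with $V_\alpha\cup{}^{<\alpha}M_\alpha\sub M_{\alpha+1}$. Since $\kappa$ is $(k+1)$-Mahlo in $N^*$, there is a $k$-Mahlo limit of inaccessibles $\delta$ such that $M=M_\delta$ has size $\delta$ and $M\cap V_\kappa=V_\delta$. Then ${}^{<\delta}M\sub M$. Both $M$ and its enumerations lie in $N$. Let $m=(\delta,e,\emptyset)$ where $\rg(e)=M\cap S$.

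If $p\in\PP\cap M$, then $p$ and its nodes are in $M$, and the ranges of these nodes are contained in $M$. So $p\in\PP_{<m}$. Conversely, a condition in $\PP_{<m}$ has fewer than $\delta$ nodes, so it lies in $M$ by closure.
\end{proof}

For $M,m$ as in the claim and $p\in\PP\cap M$, the factorization gives the following.
\begin{itemize}
\item[$(\dagger)$] $p\cup p_m$ is a condition. If $q\leq p\cup p_m$, then the restriction $q_{<m}$ of $q$ to nodes $\lhd\,m$ lies in $M$ and extends $p$. Every extension of $q_{<m}$ in $M$ is compatible with $q$.
\end{itemize}

\begin{clm}
$\kappa$ is $n$-Mahlo in $V$.
\end{clm}
\begin{proof}
We show by induction on $k<\om$, simultaneously for all $N,N^*,\kappa,S$, that if $\kappa$ is a $k$-Mahlo limit of inaccessibles in $N^*$, then $\PP(\kappa,S)$ forces that $\kappa$ is $k$-Mahlo. The case $k=0$ is Claim \ref{clm:inacc}.

Assume the statement for $k$, and let $\kappa$ be $(k+1)$-Mahlo in $N^*$. Suppose $p$ forces that $\dot C$ is club in $\kappa$. Take $M,m$ as in Claim \ref{clm:hull}, with $p$ and $\{(q,\alpha)\mid q\Vdash\alpha\in\dot C\}$ in $M$, and let $\delta=\delta_m$. By $(\dagger)$ and elementarity, $p\cup p_m$ forces that $\dot C$ is unbounded in $\delta$, so that $\delta\in\dot C$.

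It also forces that $\delta$ is $k$-Mahlo. For $\PP_{<m}$ is isomorphic to $\PP(\delta,S')$ as computed in $\bar N=V_\kappa^N$, where $S'$ is an ordinal in bijection with $\rg(e_m)$. Since $\bar N\models\ZFC$, the inductive hypothesis applies with $\bar N$ in the roles of both $N$ and $N^*$. So $\delta$ is $k$-Mahlo in the extension of $\bar N$ by $\PP_{<m}$. That extension contains all subsets of $\delta$ in the full extension, because $\CC_m\times\PP_{>m}$ adds no $\delta$-sequences to $N$, and hence no nice $\PP_{<m}$-names for subsets of $\delta$.
\end{proof}

\begin{clm}\label{clm:meet}
$\bigcap_{m\in\Gamma}U_m=N$.
\end{clm}
\begin{proof}
Otherwise let $x$ be of least rank in the intersection with $x\notin N$. Then $x\sub A$ for some $A\in N$. If $a\in N$ has size ${<\kappa}$ in $N$, then $x\cap a\in N$, since $x\in U_m$ for some $m$ with $\delta_m\geq|a|$. Let $p\in G$ force these facts about a name $\dot x$.

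Take $M,m$ as in Claim \ref{clm:hull}, with $M$ containing $p$, $A$, and the sets of pairs $(q,a)\in\PP\times A$ with $q\Vdash a\in\dot x$ and with $q\Vdash a\notin\dot x$. Let $q\leq p\cup p_m$ decide $\dot x\cap M$. The condition $q_{<m}\leq p$ forces $\dot x\notin N$. So there are $a\in A$ and two extensions of $q_{<m}$ which decide ``$a\in\dot x$'' in opposite ways. By elementarity we can find these in $M$. By $(\dagger)$ both are compatible with $q$, which is a contradiction.
\end{proof}

\begin{clm}\label{clm:dense}
Every ${<\kappa}$-ground $U$ of $V$ contains some $U_m$.
\end{clm}
\begin{proof}
Let $U$ be a ${\leq\gamma}$-ground, where $\gamma<\kappa$. Let $z\in N$ be a bounded subset of $\kappa$, and by $(*)$ take $m\in\Gamma$ with $\delta_m>\gamma$ and $z_m=z$. Since $U_m$ agrees with $N$ below $\delta_m^*$, Lemma \ref{lem:code} gives $\code(\delta_m)=z$ in $U_m[G_m]$. Both this model and $U$ are ${\leq\delta_m}$-grounds of $V$. So $\code(\delta_m)=z$ in $U$, and $z\in U$.

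Now fix $m\in\Gamma$ with $\delta_m>\gamma$, and a regular $\chi<\delta_m^*$ above $\delta_m$ and $|\PP_{<m}\times\CC_m|$. Both $U_m$ and $U$ have the $\chi$-cover and $\chi$-approximation properties. The bounded subsets of $\chi^+$ in $U_m$ lie in $N$, and therefore in $U$. By Lemma \ref{lem:compare}, $U_m\sub U$.
\end{proof}

By Claims \ref{clm:inacc}, \ref{clm:meet} and \ref{clm:dense}, $\M_\kappa^V=N$.
\end{proof}

For example, let $\kappa$ be Mahlo in $W\models\ZFC$. Then \emph{every} symmetric extension $N\sub W[G]$ given by a ${<\kappa}$-closed forcing and a $\kappa$-complete filter of subgroups is a $\kappa$-mantle. Indeed, $\kappa$ is Mahlo in $W[G]$, which is a generic extension of $N$ by \cite{grig}. A ${<\kappa}$-sequence of elements of $N$ is given by a sequence of hereditarily symmetric names lying in $W$, and so has such a name itself.

\begin{cor}\label{cor:exact}
For a countable transitive $N\models\ZF$ and $\kappa\in N$, the following are equivalent:
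\begin{enumerate}
\item $N=\M_\kappa^V$ for some transitive $V\models\ZFC+$``$\kappa$ is $\om$-Mahlo''.
\item $N\models\SVC+\DC_{<\kappa}+$``for some seed $S$, $\Col(\kappa,S)$ forces that $\kappa$ is $\om$-Mahlo''.
\item Some generic extension of $N$ with no new ${<\kappa}$-sequences of elements of $N$ satisfies $\ZFC+$``$\kappa$ is $\om$-Mahlo''.
\end{enumerate}
\end{cor}
\begin{proof}
Theorems \ref{tm:svc} and \ref{tm:dc} give $1\Rightarrow2$. Forcing with $\Col(\kappa,S)$ gives $2\Rightarrow3$, and Theorem \ref{tm:mahlo} gives $3\Rightarrow1$.
\end{proof}

\begin{ques}
Does Corollary \ref{cor:exact} hold with ``Mahlo'' in place of ``$\om$-Mahlo''?
\end{ques}

We turn to arbitrary models of $\SVC$. Here we need finite supports, to prevent new sets from appearing in the intersection of the grounds. So the coding must be done by ccc forcing, and we use the sizes of maximal almost disjoint (mad) families on $\om$.

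For an infinite ordinal $\nu$, Hechler's forcing $\HH_\nu$ \cite{hechler} consists of the functions $p:F_p\times n_p\to2$ with $F_p\sub\nu$ finite and $n_p<\om$. Here $q\leq p$ iff $q\supseteq p$ and for each $k\in n_q\setminus n_p$, at most one $\alpha\in F_p$ has $q(\alpha,k)=1$. If $\nu$ is uncountable, $\HH_\nu$ adds a mad family indexed by $\nu$. Let $\HH(C)$ be the finite support product of the $\HH_\nu$ for $\nu\in C$. Its definition is absolute, and in $\ZFC$ it is Knaster by the $\Delta$-system lemma.

The next lemma is a variant of Blass' isomorphism of names argument \cite{blassmad}; see also \cite{shsp}.

\begin{lem}\label{lem:mad}
Let $\mu>\om$ be regular, with $\lambda^\om<\mu$ for all $\lambda<\mu$. Let $C$ be a set of infinite ordinals whose uncountable members are cardinals, with $|C|>\mu$. Then $\HH(C)$ forces that there is a mad family of size $\mu$ iff $\mu\in C$.
\end{lem}
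\begin{proof}
If $\mu\in C$, force with $\HH_\mu$ last. So let $\mu\notin C$, and suppose $p$ forces that the sets $\dot a_\xi\sub\om$, for $\xi<\mu$, are infinite and pairwise almost disjoint.

Let $I=C\cup\{(\nu,\alpha)\mid\nu\in C,\ \alpha<\nu\}$. Call $J\sub I$ \emph{full} if $(\nu,\alpha)\in J$ implies $\nu\in J$. The conditions which mention only coordinates in a full set $J$ form a subforcing $\HH_J$. Padding with zeros shows that it is a complete subforcing. An \emph{isomorphism} of full sets is a bijection which respects membership in $C$ and commutes with $(\nu,\alpha)\mapsto\nu$. It induces an isomorphism of the corresponding subforcings.

We may assume that $\dot a_\xi$ is a nice $\HH_{J_\xi}$-name, where $J_\xi$ is countable and full and $p\in\HH_{J_\xi}$. There is $A\sub\mu$ of size $\mu$ such that the $J_\xi$, for $\xi\in A$, form a $\Delta$-system with root $R$, and any two are isomorphic by a map fixing $R$ pointwise and matching the names. Fix $\xi_0\in A$ and let $D=\bigcup_{\xi<\mu}J_\xi$.

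There is an isomorphism $\pi$, fixing $R$ pointwise, from $J_{\xi_0}$ onto a full set $J$ with $J\cap D=R$. For $|D|\leq\mu<|C|$, so the elements of $C$ outside the root can be moved, together with their pairs, to unused elements of $C$. And suppose $(\nu,\alpha)\in J_{\xi_0}\setminus R$ with $\nu\in R$. Then $\{\nu\}\times\nu$ meets each of the disjoint sets $J_\xi\setminus R$, for $\xi\in A$. So $\nu$ is a cardinal $\geq\mu$, hence $>\mu$, and there are enough unused pairs over $\nu$.

Let $\dot a=\pi(\dot a_{\xi_0})$. Given $\xi<\mu$, choose $\eta\in A\setminus\{\xi\}$ with $J_\eta\cap J_\xi\sub R$. There is an isomorphism $J_\xi\cup J_\eta\to J_\xi\cup J$ which is the identity on $J_\xi$ and sends $\dot a_\eta$ to $\dot a$. So $p$ forces that $\dot a$ is infinite and almost disjoint from $\dot a_\xi$. Thus the family is not maximal.
\end{proof}

\begin{tm}\label{tm:general}
Let $N$ be a countable transitive model of $\ZF+\SVC$. Then $N$ has a generic extension $V\models\ZFC$ with $\M_\kappa^V=N$ for some limit cardinal $\kappa$ of $V$.
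\end{tm}
\begin{proof}\setcounter{clm}{0}
Fix a seed $S$ and let $\mathbb S=\Col(\om,S)$. Every $\mathbb S$-extension of $N$ satisfies $\ZFC$. By homogeneity, all of them have the same cardinal arithmetic, and it is definable in $N$. The following definitions refer to this arithmetic.

Let $\theta=\om_1$. For infinite $\gamma$ let $K_\gamma$ be the proper class of regular $\mu>2^\gamma$ such that $\lambda^\gamma<\mu$ for all $\lambda<\mu$. By recursion on $i<\theta$, let $\kappa_i$ be the least cardinal above $\theta$ and above $\sup\bigcup_{j<i}D_j$, let $\chi_i=2^{\kappa_i^+}$, and let $D_i$ consist of the first $\chi_i$ elements of $K_{\kappa_i}$. The sets $D_i$ are pairwise disjoint. Let $\kappa=\sup_{i<\theta}\kappa_i$.

Fix in $N$ a surjection from some $S\times\eta$ onto the set of nice $\mathbb S$-names for subsets of $\kappa$. Together with the generic enumeration of $S$, it defines a wellorder of $\pow(\kappa)$ in the extension. So $N$ has a sequence $\langle\dot B_i\rangle_{i<\theta}$ of $\mathbb S$-names, where $\dot B_i$ is forced to be a subset of $\chi_i$ of size $\chi_i$ which codes, via G\"odel pairing, an enumeration of $\pow(\kappa_i^+)$. Let $\dot C_i$ name the image of $\dot B_i$ under the increasing enumeration of $D_i$.

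Let $\QQ_i$ be the set of pairs $(s,f)\in\mathbb S\times\HH(D_i)$ such that $s\Vdash f\in\HH(\dot C_i)$. This is a presentation of $\mathbb S*\HH(\dot C_i)$. Let $\PP$ be the finite support product of the $\QQ_i$, for $i<\theta$. In any outer model of $\ZFC$ in which $S$ is countable, $\PP$ and its subproducts are Knaster, again by the $\Delta$-system lemma.

Let $G$ be $(N,\PP)$-generic and $V=N[G]\models\ZFC$. Let $h=\langle h_i\rangle_{i<\theta}$ be the sequence of $\mathbb S$-generics, and let $B_i,C_i\in N[h_i]$ be the interpretations of $\dot B_i,\dot C_i$. The set $C=\bigcup_{i<\theta}C_i$ has size $\kappa$, and $V$ is an $\HH(C)$-extension of $N[h]$. Over $N[h_i]$, the model $N[h]$ is obtained by adding at most $\om_1$ Cohen reals, so it has the cardinal arithmetic used above. Also, $V$ is a Knaster extension of $N[h_i]$.

For $j<\theta$ let $U_j=N[G\rest[j,\theta)]$. This is a model of $\ZFC$, and it is a ${\leq\kappa_j}$-ground of $V$. The theorem follows from the next two claims.

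\begin{clm}
$\bigcap_{j<\theta}U_j=N$.
\end{clm}
\begin{proof}
By induction on rank, it suffices to consider $x\sub N$ in the intersection. Let $g$ be $\mathbb S$-generic over $V$, and $N_0=N[g]$. Then $N_0\models\ZFC$, $\theta=\om_1^{N_0}$, and $G$ is generic over $N_0$. Let $a$ be countable in $N_0$. By the ccc, $x\cap a\in N_0[G\rest j]$ for some $j<\theta$. Also $x\cap a\in N_0[G\rest[j,\theta)]$, so $x\cap a\in N_0$ by mutual genericity. As $\PP\times\PP$ is ccc in $N_0$, approximation gives $x\in N_0$. So $x\in N[g]\cap N[G]$, and hence $x\in N$.
\end{proof}

\begin{clm}
If $U$ is a ${\leq\kappa_i}$-ground of $V$, then $N[h_i]\sub U$.
\end{clm}
\begin{proof}
Let $g$ be $\Col(\om,\kappa_i)$-generic over $V$, and $N_1=N[h][g]$. Then $V[g]$ is an $\HH(C)$-extension of $N_1$. For $\lambda\geq2$ we have $(\lambda^\om)^{N_1}=(\lambda^{\kappa_i})^{N[h]}$. So Lemma \ref{lem:mad} applies in $N_1$ to every $\mu\in D_i$, and
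\[C_i=\{\mu\in D_i\mid V[g]\text{ has a mad family of size }\mu\}.\]
Recall that $\lambda^\om=2^\om\cdot\cof([\lambda]^\om,\sub)$ for infinite $\lambda$. So in $N_1$, the class $K_{\kappa_i}$ consists of the regular $\mu$ above the ordinal $(2^{\kappa_i})^{N[h]}$ such that $\cof([\lambda]^\om,\sub)<\mu$ for all infinite $\lambda<\mu$. These cofinalities are preserved by ccc forcing, so the same definition works in $V[g]$. Hence $D_i$, $C_i$ and $B_i$ are ordinal definable in $V[g]$. By Fact \ref{fact:small}(\ref{it:absorb}) and homogeneity, $B_i\in U$.

Let $\delta=\kappa_i^+$. We have shown that $\pow(\delta)^{N[h_i]}\sub U$, so every bounded subset of $\delta^+$ in $N[h_i]$ lies in $U$. Both models have the $\delta$-cover and $\delta$-approximation properties in $V$, so Lemma \ref{lem:compare} applies.
\end{proof}

This completes the proof of the theorem.
\end{proof}

In this model $\cof(\kappa)=\om_1$ and $2^\om\geq\kappa$.

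\begin{ques}
Can one always take $\kappa$ in Theorem \ref{tm:general} to be a strong limit? Can one take $\kappa=\om_1$?
\end{ques}

\section{A local mantle without Power Set}\label{sec:zf}

\begin{tm}\label{tm:zf}
Let $\theta\geq\aleph_{\om+2}$ be regular in $L$. There is a generic extension $V$ of $L$, preserving cofinalities ${\leq\theta}$, in which
\[\pow(\aleph_\om)\cap\M_\kappa\notin\M_\kappa\]
for every cardinal $\kappa$ with $\aleph_{\om+2}\leq\kappa\leq\theta$. So these local mantles do not satisfy Power Set.
\end{tm}

We will find a small ground $U_0$, a sequence $\langle b_n\rangle_{n<\om}\in U_0$ and a real $x\notin U_0$ such that $b_n\in\M_\kappa$ iff $n\in x$. Each $b_n$ is a branch through a tree which every small ground can see. It can be removed from a ground just when $V$ has a generic automorphism of that tree. To make the trees visible without distinguishing any branch, we use almost disjoint forcing \cite{js}, in a way related to Harrington's method \cite{harrington} for making a set of reals definable.

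\begin{proof}\setcounter{clm}{0}
Let $\lambda_n=\aleph_{2n+2}$ and $T_n=({}^{<\lambda_n}2)^L$. Let $\KK$ be the full support product in $L$ of the posets $T_n=\Add(\lambda_n,1)^L$. It has size $\aleph_{\om+1}$ and preserves cofinalities. We add the following objects in turn.
\begin{enumerate}
\item A $\KK$-generic $k=\langle k_n\rangle_{n<\om}$, and a Cohen real $x\sub\om$.
\item Cohen reals $G=\langle r_{n,t}\mid n<\om,\ t\in T_n\rangle$ in ${}^\om2$, with finite support. Let
\[R=\{r_{n,s}\oplus r_{n,t}\mid n<\om,\ s,t\in T_n,\ s\sub t\},\]
where $\oplus$ is the usual join of reals.
\item A generic $\vec c=\langle c_\xi\rangle_{\xi<\theta}$ for the finite support product of $\theta$ copies of the following poset. For $y\in{}^\om2$ write $a_y=\{y\rest j\mid j<\om\}$. Conditions are pairs $(u,F)$ of finite sets $u\sub{}^{<\om}2$ and $F\sub R$. An extension may enlarge both, but may not add to $u$ any element of $\bigcup_{y\in F}a_y$. The set $c_\xi$ is the union of the first coordinates in the $\xi$th generic.
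\item A generic $H$ for $\CC(\theta,z)$ as computed in $L[\vec c\,]$, where $z\sub\theta$ canonically codes $\vec c$.
\end{enumerate}
Each is generic over everything added earlier. Define
\[U_0=L[G,\vec c,H]\quad\text{and}\quad V=U_0[x,k\rest(\om\setminus x)].\]
The posets in steps 2--4 do not depend on $k$ or $x$. So $(k,x)$ is generic over $U_0$, and by Fact \ref{fact:small}(\ref{it:inter}), $U_0$ is a ${\leq\aleph_{\om+1}}$-ground of $V$.

The forcings in steps 2 and 3 are ccc, and steps 1--3 together have a dense set of size $\theta$. So if $P$ is a model of $\ZFC$ between $L[\vec c\,]$ and $L[k,x,G,\vec c\,]$, then $L[\vec c\,]$ is a ${\leq\theta}$-ground of $P$. By Easton's lemma, $H$ adds no $\theta$-sequences of ordinals to $P$. By Lemma \ref{lem:code}, $\code(\theta)=z$ in $P[H]$. In particular, $V$ preserves cofinalities ${\leq\theta}$, and every ${<\theta}$-ground of $V$ contains $\vec c$.

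Let $b_n=\langle r_{n,0^\alpha}\rangle_{\alpha<\lambda_n}$, where $0^\alpha$ is the zero sequence of length $\alpha$. Then $\langle b_n\rangle_{n<\om}\in U_0$.

\begin{clm}\label{clm:out}
If $n\notin x$ then some ${\leq\aleph_{\om+1}}$-ground of $V$ omits $b_n$.
\end{clm}
\begin{proof}
For $t\in T_n$ let $t+k_n$ be the pointwise sum modulo $2$ of $t$ and $k_n\rest\dom(t)$. The map $t\mapsto t+k_n$ is an automorphism of the tree $T_n$, and lies in $L[k_n]$. Define $G'$ by setting $r'_{n,t}=r_{n,t+k_n}$ and leaving the other coordinates unchanged. Then $G'$ is generic over $L[k,x]$, generates the same extension as $G$, and gives the same set $R$. So $(k,x,G',\vec c,H)$ is generic for the same forcing.

Let $U'=L[G',\vec c,H]$. Then $(k,x)$ is generic over $U'$, and
\[U'\sub V\sub U_0[k,x]=U'[k,x],\]
where the first inclusion holds because $k_n\in V$. So $U'$ is a ${\leq\aleph_{\om+1}}$-ground of $V$. Now $k_n\rest\alpha$ is the unique $t$ with $r'_{n,t}=b_n(\alpha)$. Since $k_n\notin U'$, we get $b_n\notin U'$.
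\end{proof}

\begin{clm}\label{clm:R}
$R$ belongs to every ${<\theta}$-ground $U$ of $V$.
\end{clm}
\begin{proof}
If $y\in R$ then $a_y\cap c_\xi$ is finite for all $\xi$. Let $y$ be a real of $V$ outside $R$. By the ccc, $y\in L[k,x,G,\vec c\,\rest\eta]$ for some $\eta<\theta$. As $a_y$ is almost disjoint from $a_r$ for each $r\in R$, genericity makes $a_y\cap c_\xi$ infinite for all $\xi\geq\eta$. So
\[y\in R\iff a_y\cap c_\xi\text{ is finite for unboundedly many }\xi<\theta.\]
Since $\vec c\in U$, it suffices to show that $R\sub U$.

Let $r\in R$. By Fact \ref{fact:small}(\ref{it:unbdd}), there are $j<\om$ and an unbounded $Y\sub\theta$ in $U$ such that $a_r\cap c_\xi\sub{}^{<j}2$ for all $\xi\in Y$. The reals $y$ with this same property are the branches of a tree on $2$ lying in $U$, and all of them are in $R$. In $V$ we have $|R|=\aleph_\om<\theta\leq2^\om$, so this tree has no perfect subtree. By the Cantor--Bendixson analysis in $U$, all its branches belong to $U$. In particular $r\in U$.
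\end{proof}

\begin{clm}\label{clm:in}
If $n\in x$ then $b_n$ belongs to every ${<\theta}$-ground $U$ of $V$.
\end{clm}
\begin{proof}
We first check that for every ordinal-valued function $f\in V$ on $\lambda_n$, there is $F\in L$ with $f(\alpha)\in F(\alpha)$ and $|F(\alpha)|\leq\aleph_{2n}$ for all $\alpha<\lambda_n$. Since $n\in x$, we have $V\sub P[H]$ where
\[P=L[k\rest(\om\setminus\{n\}),x,G,\vec c\,].\]
So $f\in P$. Now $P$ is obtained from $L[k\rest(n,\om)]$ by a forcing of size ${\leq\aleph_{2n}}$ followed by a ccc forcing. So there is such an $F$ in $L[k\rest(n,\om)]$. That model has no new $\lambda_n$-sequences over $L$, so $F\in L$.

By Claim \ref{clm:R}, $U$ contains the set $X=\{r_{n,t}\mid t\in T_n\}$ and the tree order induced on it by $T_n$. The sequence $b_n$ is a cofinal branch of $X$. Enumerate $X$ in $U$ and apply the previous paragraph. This gives $\langle B_\alpha\rangle_{\alpha<\lambda_n}\in U$, where $B_\alpha$ is a subset of the $\alpha$th level of $X$, $|B_\alpha|\leq\aleph_{2n}$ and $b_n(\alpha)\in B_\alpha$.

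We finish with Kurepa's argument on thin trees. If $\cof(\alpha)=\aleph_{2n+1}$, there is $\beta<\alpha$ such that distinct members of $B_\alpha$ have distinct predecessors at level $\beta$. By Fodor's lemma in $U$, a single $\beta$ works for all $\alpha$ in some unbounded set $E\in U$. For $\alpha\in E$, the node $b_n(\alpha)$ is the unique member of $B_\alpha$ above $b_n(\beta)$. So $b_n\in U$.
\end{proof}

Let $\aleph_{\om+2}\leq\kappa\leq\theta$. By Claims \ref{clm:out} and \ref{clm:in},
\[x=\{n<\om\mid b_n\in\M_\kappa\}.\]
Each $b_n$ is canonically coded by a subset of $\aleph_\om$, and the sequence of these codes lies in $U_0$. As $x\notin U_0$, it follows that $\pow(\aleph_\om)\cap\M_\kappa\notin U_0$. Since $\M_\kappa\sub U_0$, this proves the theorem.
\end{proof}

In particular, the strong limit hypothesis in Usuba's theorem that $\M_\kappa\models\ZF$ cannot be weakened to ``limit cardinal''. Our construction needs infinitely many regular cardinals below $\kappa$, so it leaves the first successor cases of Lietz' question open.

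\begin{ques}
Must $\M_{\om_2}$ satisfy $\ZF$?
\end{ques}

\end{document}
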